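# Planar $k$-Clustering: the square root phenomenon holds only for $L_1$ and $L_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact $k$-Clustering in the plane, with freely placed centroids and cost $\sum\|x-c\|_p^p$. Voronoi diagrams are planar, and this suggests running time $n^{O(\sqrt k)}$. We show that this is correct only for $p=1$ and $p=\infty$, unless 3-SAT with $m$ clauses is solvable in time $2^{O(m^{1-\delta})}$ for some $\delta>0$. For every rational $p\in(1,\infty)$, and so for $k$-Means, we exclude time $n^{O(k^{0.62})}$, even with the input length in place of $n$. For every rational $p\in(0,1)$ the problem is as hard as finding a clique of size $\Omega(k)$.

## 1 Introduction

For $p>0$ let $\operatorname{dist}_p(x,y)=\sum_i|x[i]-y[i]|^p$, and let $\operatorname{dist}_\infty(x,y)=\max_i|x[i]-y[i]|$. We consider the following problem for $d=2$.

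> **$k$-Clustering with distance $\operatorname{dist}_p$**
> *Input:* A multiset $X$ of $n$ points of $\mathbb Z^d$, an integer $k$ and a rational $D$.
> *Task:* Decide whether some $c_1,\dots,c_k\in\mathbb R^d$ satisfy $\sum_{x\in X}\min_i\operatorname{dist}_p(x,c_i)\le D$.

We write $|I|$ for the bit length of an instance, with repeated points listed repeatedly. The case $p=2$ is $k$-Means.

Fomin, Golovach and Simonov [FGS] showed that the complexity of this problem, parameterized by $D$, depends on $p$. They also asked for lower bounds in terms of $k$ and $d$ when centroids are unrestricted, to complement the $O(n^{dk+1})$ algorithm of Inaba, Katoh and Imai [IKI].

The closest work on that question is [EKM]. It proves that $k$-Means is W[1]-hard in $k$ for every fixed $d\ge3$, and W[1]-hard in $d$ for every fixed $k\ge2$. It also gives a faster exact algorithm in the plane. Other lower bounds for large $d$ appear in [CKSS, KM].

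The plane is special. If centroids must come from a list of $m$ candidates, planar $k$-Means is solvable in time $n\,m^{O(\sqrt k)}$ [CMRR], using the Voronoi separators of Marx and Pilipczuk [MP]. Polynomially bounded coordinates give polynomially many possible means, so in that case the unrestricted problem takes time $n^{O(\sqrt k)}$. One might expect longer coordinates to cost only a polynomial factor. We show that they change the exponent.

**Our results and approaches.** Our assumption, Almost ETH, says that 3-SAT with $m$ clauses has no $2^{O(m^{1-\delta})}$ algorithm for any $\delta>0$. Let $\beta=1.605\ldots$ be the solution of
$$2^{-\beta}+3^{-\beta}=\tfrac12,\qquad\text{so that}\quad 1/\beta=0.622\ldots$$

**Theorem 1.** *Let $p\in(1,\infty)$ be rational. Planar $k$-Clustering with distance $\operatorname{dist}_p$ is W[1]-hard parameterized by $k$. Under Almost ETH, it cannot be solved in time $2^{k^{O(1)}}|I|^{O(k^\gamma)}$ for any $\gamma<1/\beta$.*

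**Theorem 2.** *Let $p\in(0,1)$ be rational. Multicolored Clique with $K$ colors reduces in polynomial time to planar $k$-Clustering with distance $\operatorname{dist}_p$ and $k=2K+1$. Under Almost ETH, the problem cannot be solved in time $2^{k^{O(1)}}|I|^{O(k^\gamma)}$ for any $\gamma<1$.*

The positive case follows directly from [MP].

**Proposition 3.** *For $p\in\{1,\infty\}$, planar $k$-Clustering is solvable in time $n^{O(\sqrt k)}|I|^{O(1)}$.*

Hence, under Almost ETH and for $p$ a positive rational or $\infty$, time $|I|^{O(\sqrt k)}$ is achievable **if and only if** $p\in\{1,\infty\}$.

| Distance | Exponent of $\lvert I\rvert$ in the plane |
|---|---|
| $0<p<1$ | at least $k^{1-o(1)}$ (Theorem 2); $O(k)$ by enumerating centroids |
| $p=1$, $p=\infty$ | $O(\sqrt k)$ (Proposition 3) |
| $1<p<\infty$ | at least $k^{1/\beta-o(1)}$ (Theorem 1) |

Theorem 1 is the main result. Planar lower bounds usually stop at $\sqrt k$ because each vertex of a separator carries $O(\log n)$ bits. For $1<p<\infty$, however, a centroid responds to a *sum* of contributions from all neighboring cells. A cell with many neighbors can therefore hold a long number. Its two coordinates even let two long numbers cross inside one cell.

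The difficulty is that a centroid always rewards a large sum, whereas checking an equation requires a penalty. We produce the penalties by a planar recursion, which handles a number with $K$ digits using $O(K^\beta)$ clusters rather than $K^2$. We then realize the recursion by points whose total multiplicity is only polynomial.

Several ingredients are standard. Heavy points that pin down centroids occur in planar hardness proofs such as [MNV]. Packing consistency checks into the digits of a sum is familiar from $k$-SUM reductions [ALW]. We also use the lifting construction for regular subdivisions of a convex polygon, and equilibrium weights from potential theory.

Section 2 collects preliminaries. Section 3 gives the recursion, in terms of an auxiliary problem. Section 4 realizes it geometrically and proves Theorem 1. Sections 5 and 6 treat the remaining distances, and Section 7 lists open problems.

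## 2 Preliminaries and notation

**Clusters.** In an optimal solution, every point is assigned to a nearest centroid and every centroid is optimal for its cluster. We may assume that equal points lie in the same cluster, and that centroids are integral when $p\le1$ [FGS, Proposition 1 and Claim 4.1]. We describe multisets by weights. Throughout, $p$ is fixed and constants may depend on it.

**Complexity.** The Exponential Time Hypothesis was refuted in 2026; see [KKN, Theorem 2.2] for a statement and sources. The algorithm stated there saves a polylogarithmic factor in the exponent, which is consistent with Almost ETH. We borrow the name Almost ETH from [KM] and use it in the form stated above.

**Solving equations.** We use the following standard consequence of the contraction principle.

**Lemma 4.** *Let $\Phi$ be continuously differentiable on the ball of radius $R$ about $t^0$. Suppose that $\|D\Phi(t^0)^{-1}\|\le\Lambda$, and that $\|D\Phi(t)-D\Phi(t^0)\|\le1/(2\Lambda)$ on this ball. If $|y-\Phi(t^0)|\le R/(2\Lambda)$, then $\Phi(t)=y$ for some $t$ with $|t-t^0|\le2\Lambda|y-\Phi(t^0)|$. The iteration $t\leftarrow t+D\Phi(t^0)^{-1}(y-\Phi(t))$ at least halves the error in each step.*

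## 3 From Pattern Agreement to hub systems

We start from the following problem. Here $K\ge2$ is a power of two, and parts may be empty.

> **Pattern Agreement**
> *Input:* A set $P=\{0,\dots,|P|-1\}$ with $|P|\le Kb$, and two partitions of $P$ into $K$ parts. Each part comes with a nonempty list of at most $2^b$ binary patterns on its positions.
> *Task:* Decide whether one can choose a pattern for every part so that both partitions spell the same string.

**Definition 5.** A *hub system* is a connected planar bipartite graph whose two sides are called *variables* and *hubs*. A variable $x$ has a finite set of integer values and a coefficient $\psi_x\in\mathbb Q$. An edge $xu$ has a vector $v_{xu}\in\mathbb Q^2$. The *energy* of a choice of values $(X_x)$ is
$$E=\sum_x\psi_xX_x^2-\sum_u\Big|\sum_{x\sim u}X_xv_{xu}\Big|^2 .$$

**Lemma 6.** *From an instance of Pattern Agreement one can compute, in time $(2^bK)^{O(1)}$, a hub system with the following properties.*

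1. *It has $O(K^\beta\log K)$ vertices.*
2. *Each variable has at most $2^b$ values, and all numbers have $K^{O(1)}b$ bits.*
3. *Its minimum energy is $0$ for a yes-instance and at least $1$ for a no-instance.*

*Proof.* For $J\subseteq P$ let $W(J)=\{\sum_{i\in J}a_i2^i: a_i\in\{0,1\}\}$. We first allow *wide* variables, whose value set is an implicitly given $W(J)$.

**Addition.** The vectors $e_1=(1,0)$, $e_2=(-1,1)$ and $e_3=(-1,-2)$ have pairwise inner products $-1$. Hence
$$\sum_i(|e_i|^2+1)X_i^2-\Big|\sum_iX_ie_i\Big|^2=(X_1+X_2+X_3)^2.$$
After changing two signs, a single hub can thus contribute $(X-Y-Z)^2$ to the energy.

For each of the two partitions, take a complete binary tree whose leaves are its parts. A leaf is a variable whose values are its patterns, read as binary numbers. An internal node is a wide variable on the union of the parts below it. It has a hub that contributes $(X-Y-Z)^2$, where $X$ is the node and $Y,Z$ are its children. Identify the two root variables.

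The resulting graph is a tree, and every wide variable has degree two. Property 3 holds because the energy is a sum of squares of integers. We now split wide variables while preserving this property. Let $X$ be a wide variable on $J$ with coefficient $\psi$, and let $\Lambda$ be a large integer.

**Degree two.** Let $u_1,u_2$ be the neighbors of $X$. Split $J$ into three nearly equal sets, so that $X=A+B+C$ uniquely. Replace $X$ by a new hub $z$ and variables $A,B,C,C'$, where $C'$ has the same values as $C$.

- Join $A$ and $B$ to $u_1,u_2,z$.
- Join $C$ to $u_1,z$, and join $C'$ to $u_2,z$.

Every new edge at $u_i$ inherits the old vector at $u_i$. The gadget is the cycle $u_1Au_2B$ with $z,C,C'$ drawn inside, so planarity is preserved.

At $z$ use the vectors
$$e_A=\Big(-\frac{\psi}{2\Lambda},\,1\Big),\qquad e_B=\Big(-\frac{\psi}{2\Lambda},\,-\psi-\frac{\psi^2}{4\Lambda^2}\Big),\qquad e_C=e_{C'}=(\Lambda,0).$$
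Give $A$ and $B$ the coefficients $|e_A|^2+\psi$ and $|e_B|^2+\psi$. Give both $C$ and $C'$ the coefficient $2\Lambda^2+\psi/2$. We have $\langle e_A,e_B\rangle=-\psi$ and $\langle e_A,e_C\rangle=\langle e_B,e_C\rangle=-\psi/2$. So the new variables and $z$ together contribute
$$\Lambda^2(C-C')^2+\psi\Big((A+B)^2+(A+B)(C+C')+\tfrac12(C^2+C'^2)\Big).$$
If $C=C'$, this equals $\psi X^2$, and both old hubs receive $X$ as before.

**Degree three.** Let the neighbors be $u_1,u_2,u_3$. Split $J$ into two nearly equal sets, so that $X=A+B$. Replace $X$ by a new hub $z$, the variables $A,B$, and copies $A',B'$.

- Join $A$ to $u_1,u_2,z$, and join $B$ to $u_2,u_3,z$.
- Join $A'$ to $u_3,z$, and join $B'$ to $u_1,z$.

Edges at old hubs again inherit their vectors. The gadget is the cycle $u_1Au_2BA'$ with $u_3$ inserted between $B$ and $A'$ and closed through $z,B'$, that is, the cycle $u_1\,A\,u_2\,B\,u_3\,A'\,z\,B'$. Its only chords are $Az$ and $Bz$. It is outerplanar, so planarity is preserved.

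At $z$ use $e_A=e_{A'}=(\Lambda,0)$ and $e_B=e_{B'}=(-\psi/(4\Lambda),\Lambda)$. Give $A,A'$ the coefficient $2|e_A|^2+\psi/2$, and give $B,B'$ the coefficient $2|e_B|^2+\psi/2$. The contribution is
$$|e_A|^2(A-A')^2+|e_B|^2(B-B')^2+\tfrac{\psi}{2}\big(A^2+A'^2+B^2+B'^2+(A+A')(B+B')\big).$$
If $A=A'$ and $B=B'$, this equals $\psi X^2$, and all three old hubs receive $X$.

**Rounds.** In one round we split many variables at once, with a common $\Lambda$. Apart from the squared differences between copies, the new energy does not involve $\Lambda$. This remainder is bounded by a polynomial in the size and the numbers of the old system. Choose $\Lambda^2$ larger than that bound plus one.

Then every assignment with unequal copies has energy at least one. The other assignments correspond to those of the old system, with the same energy. We keep all numbers over a common denominator, so a round multiplies their bit length by a constant.

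**Size.** Give an initial wide variable the *width* $w=\max\{1,|J|/b\}$. The four children of a variable of degree two get width $w/3$, and those of a variable of degree three get width $w/2$. This preserves $|J|\le\lceil wb\rceil$. In each round, split all variables of width greater than one. After $O(\log K)$ rounds, properties 2 and 3 hold.

Charge $(w/3)^\beta$ to a variable of degree two and $(w/2)^\beta$ to a variable of degree three. Either split creates two variables of each degree. Since $2\cdot2^{-\beta}+2\cdot3^{-\beta}=1$, the total charge is conserved.

On one level of an initial tree the widths sum to at most $2K$. Hence the total charge is $O(K^\beta\log K)$. Every final wide variable has width greater than $1/3$, and so has charge at least $9^{-\beta}$. Each split adds one hub and three variables. Property 1 follows. ∎

## 4 The case $p\in(1,\infty)$

**Lemma 7.** *Let $p>1$ be rational. Consider a hub system with $N$ vertices, at most $q$ values per variable, and $L$-bit numbers, whose minimum energy is either $0$ or at least $1$. In time $(NqL)^{O(1)}$ one can compute a planar instance of $k$-Clustering with $k=O(N)$ and $n=(Nq)^{O(1)}$ that is a yes-instance exactly when the minimum is $0$.*

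We prove the lemma in Sections 4.1–4.4. Put $f(z)=|z[1]|^p+|z[2]|^p$.

Repeating values if necessary, index the values of each variable by *states* $a\in\{0,\dots,q-1\}$, where $q\ge2$. Subtract the state-$0$ vector on every edge, and absorb the resulting constant and single-variable terms. After scaling by a suitable $\mu=2^{-O(L+\log N)}$, we have
$$\mu^2E(\mathbf a)=\sum_x\psi_x(a_x)-\sum_u\Big|\sum_{x\sim u}\varphi_{xu}(a_x)\Big|^2,\tag{1}$$
where $\varphi_{xu}(0)=0$ and all $|\psi_x(a)|$ and $|\varphi_{xu}(a)|$ are at most one.

We use powers of $1/2$
$$\sigma\gg\rho\gg r\gg\omega\gg\tau\gg\varepsilon .$$
The parameter $\sigma$ is at most a sufficiently high fixed power of $1/(Nq)$. Each of $\rho,r,\omega,\tau$ is a sufficiently high fixed power of its predecessor. Finally, $\varepsilon$ is $\mu^2$ times such a power of $\tau$. Thus $1/\tau=(Nq)^{O(1)}$.

*For a parameter $\theta$ in this list, $O(\theta^j)$ and $\Omega(\theta^j)$ may hide a fixed power of the reciprocal of the preceding parameter.* For $\theta=\sigma$, they may hide a fixed power of $Nq$. In particular, $O(\theta)$ is negligible against the fixed powers of earlier parameters that occur below.

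Define
$$\Gamma(z)=(\partial_1f,\partial_2f,\partial_1^2f,\partial_2^2f)(z)\quad\text{if }p\ne2,\qquad\Gamma(z)=(\partial_1f(z),\partial_2f(z),1)\quad\text{if }p=2.$$
Let $\nu\in\{3,4\}$ be the length of this vector. The Hessian of $f$ is diagonal, so $\Gamma$ determines both the gradient and the Hessian.

### 4.1 Sites

Attach a leaf, called the *dummy*, to each variable. Replace each edge $xu$ by $\nu+1$ parallel edges, called *channels*. Take a spanning tree of the resulting plane multigraph, and cut every non-tree edge into two pendant edges. This gives a plane tree together with a matching on its new leaves.

Subdivide each tree edge at a hub by three vertices $t_1,t_2,t_3$, with $t_1$ next to the hub. Root the tree at a variable and number its vertices in preorder. In this order the tree edges do not cross, even after we add every *shortcut* $t_1t_3$. The matching edges do not cross each other either.

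The vertices of the tree are the *upper vertices*. Give each matched leaf a *lower* copy with the same number, joined to it by a *vertical* edge. Move the matching edges to the lower copies. Each channel is now a path of at most eight edges, and it may use or avoid its shortcut. Let $k=O(N)$ be the number of vertices of this graph.

**Claim 8.** *There are sites $s_v$ for the vertices and points $m_e$ for the edges, all in a bounded region, with the following properties.*

1. *Distinct sites are at distance at least $\sigma$. For $e=vv'$ we have $f(m_e-s_v)=f(m_e-s_{v'})$, and every other site gives a value larger by at least $\rho^{O(1)}$.*
2. *If $v\in e$, then $m_e-s_v$ equals $\pm(1,1)$ or $\pm(\sigma,\sigma)$, up to relative error $O(\sigma)$. For upper edges it is close to $(1,1)$.*
3. *For $e=vv'$, the function $\Delta_e(y)=f(y-s_v)-f(y-s_{v'})$ satisfies $|\nabla\Delta_e(m_e)|\ge\sigma^{O(1)}$.*
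4. *For each edge $xu$ of the hub system, consider the last edges $e$ of its $\nu+1$ channels. Any $\nu$ of the vectors $\Gamma(m_e-s_u)$ have determinant at least $\rho^{O(1)}$ in absolute value.*

*Proof.* Let $z_i$ be the point near $(1,1)$ with $f(z_i)=2$ and $z_i[1]=1-i\sigma$. Put $o=(1+\sigma,1+\sigma)$. Provisionally place upper site $i$ at
$$o-z_i=(\sigma+i\sigma,\ \sigma-i\sigma)+O(\sigma^2).$$
Obtain the lower sites by the reflection $(y_1,y_2)\mapsto(-y_2,-y_1)$, which preserves $f$.

*Vertical edges.* The midpoint of a vertical edge has cost $(2+O(\sigma))\sigma^p$ to its two ends. Its cost to every other site is at least $(2^p-O(\sigma))\sigma^p$.

*Upper edges.* The point $o$ has cost $2$ to all upper sites and cost $2+\Omega(\sigma)$ to all lower sites. The gradients $g_i=\nabla f(z_i)$ lie in order on an arc of nonzero curvature, with spacing $\Omega(\sigma)$. So each of them is at distance $\Omega(\sigma^2)$ from the line through any two others.

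For an upper edge $e=ij$, let $\ell_e$ be an affine function with unit gradient that vanishes at $g_i$ and $g_j$. Put $h_l=\sum_e|\ell_e(g_l)|$. Since edges do not cross, no $\ell_{e'}$ takes opposite signs at $g_i$ and $g_j$. Subtract from $h$ every $\ell_{e'}$ with $e'\ne e$, taken with that sign. The result vanishes at $i$ and $j$ and is at least $|\ell_e(g_l)|$ at every other $l$. Hence there is a vector $\xi_e$ of length $O(N)$ such that $h_l+\langle g_l,\xi_e\rangle$ is minimal exactly for $l\in\{i,j\}$, with gap $\Omega(\sigma^2)$.

Move upper site $l$ to $s_l=o-(1+\rho h_l/(2p))z_l$. As $\langle g_l,z_l\rangle=2p$,
$$f(o+\rho\xi_e-s_l)=2+\rho\,(h_l+\langle g_l,\xi_e\rangle)+O(\rho^2).$$
So $o+\rho\xi_e$ is tied between the ends of $e$ up to $O(\rho^2)$, and the other sites are worse by $\Omega(\rho)$. Treat the lower edges symmetrically. Properties 2 and 3 hold at all these provisional points.

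*Independence.* Let $\alpha$ be a unit vector. We show that every square of side $\delta$ near $(1,1)$ contains a square of side $c\delta^2$ on which $|\langle\alpha,\Gamma\rangle|\ge c\delta^2$, for a constant $c>0$. For $p=2$ this is clear, because the function is affine.

For $p\ne2$, the function is a sum of two one-variable functions of the form $F(z)=az^{p-1}+a'z^{p-2}$. For at least one of them, $|(a,a')|$ is bounded below by a constant. The linear map $(a,a')\mapsto(F'(z),F''(z))$ has determinant $-(p-1)(p-2)z^{2p-6}\ne0$. So a first or second difference of $F$ with step $\delta/2$ is at least a constant times $\delta^2$. This gives a suitable point in the $3\times3$ grid on the square, and Lipschitz continuity gives the smaller square.

Now choose the points $m_e$ for the last edges of the $\nu+1$ channels one at a time, each within $\rho^2$ of its provisional position. Each choice must keep $\Gamma(m_e-s_u)$ away from a constant number of hyperplanes, namely one containing the span of each set of at most $\nu-1$ earlier vectors. Nested squares achieve this at distance $\rho^{O(1)}$, which gives property 4.

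*Exact ties.* For each edge at a hub, restore the tie by moving its other end $t_1$ radially by $O(\rho^2)$. Each $t_1$ lies on only one such edge. Then restore the remaining ties by moving their points $m_e$. By property 3, these moves are $O(\rho^2)$ for upper and lower edges and $O(\rho)$ for vertical edges. All gaps survive. ∎

### 4.2 Transmitting a state

Put four *anchors* of weight $1/4$ at $s_v+(\pm r,\pm r)$ for every site. All other points are called *light*. Each light point has weight $O(\omega)$ and lies within $O(\omega)$ of some $m_e$.

The anchors of $v$ cost $2r^p+\frac\kappa2|c-s_v|^2+O(|c-s_v|^4)$ for a nearby centroid $c$, where $\kappa=p(p-1)r^{p-2}$. Suppose their cluster also contains light points $y_i$ from edges at $v$, with weights $w_i$ of total size $O(\omega^\ell)$. Put $S=\sum_iw_i\nabla f(y_i-s_v)$. By Claim 8(2), the cost is smooth near $s_v$, and it is strictly convex. Taylor expansion gives
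$$c_v=s_v+S/\kappa+O(\omega^{2\ell}),\qquad\text{cost}=2r^p+\sum_iw_if(y_i-s_v)-\frac{|S|^2}{2\kappa}+O(\omega^{3\ell}).\tag{2}$$

Placing the centroids at the sites costs at most $3kr^p$. So in an optimal solution every anchor is within $O(r)$ of a centroid. There are only $k$ centroids, and hence exactly one near each site. By Claim 8(1), each anchor joins the cluster of its own site, and each light point joins one of the two ends of its edge.

**The variable.** Let $e$ be the edge from a variable $x$ to its dummy. Put $q-1$ points of weight $\omega$ at
$$y_j=m_e+t_j\,\frac{\nabla\Delta_e(m_e)}{|\nabla\Delta_e(m_e)|^2},\qquad 1\le j\le q-1.$$
The numbers $t_1<\dots<t_{q-1}$ are $O(\omega)$ and are fixed in Section 4.4. Along this line, the cost to the centroid of $x$ minus the cost to the centroid of the dummy is strictly increasing. So $x$ receives exactly $y_1,\dots,y_a$ for some $a$. We call $a$ the *state* of $x$.

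**The channels.** Direct each channel from its variable to its hub. The variable has level $1$, and the level increases by one along each edge. Regard the dummy edge as the incoming edge of the variable.

Every used edge of a channel gets $q-1$ points. These have weight $\omega^\ell$ if the edge enters a non-hub of level $\ell$, and weight $O(\omega^9)$ if it enters a hub. Unused edges get no points. By (2), a centroid of level $\ell$ is within $O(\omega^\ell)$ of its site, and the centroid of a hub is within $O(\omega^9)$.

We place the points so that, in state $a$, each site $v$ on the channel receives from its incoming edge either the points $j\le a$ or the points $j>a$. We write $\chi_v=1$ and $N_v(a)=a$ in the first case, and $\chi_v=-1$ and $N_v(a)=q-1-a$ in the second. The variable has $\chi=1$.

Suppose this holds for a site $v$ of level $\ell$, with incoming edge $e$ and outgoing edge $e'=vv'$. Put
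$$\eta=\langle\nabla f(m_e-s_v),\nabla f(m_{e'}-s_v)\rangle/\kappa .$$
By Claim 8(2), $|\eta|\ge r^{O(1)}$. Place the $j$-th point $y'_j$ of $e'$ within $O(\omega^\ell)$ of $m_{e'}$, so that $\Delta_{e'}(y'_j)=\omega^\ell\eta\,N_v(j-\frac12)$. By (2),
$$f(y'_j-c_v)-f(y'_j-c_{v'})=\omega^\ell\eta\,\chi_v\,(j-\tfrac12-a)+O(\omega^{\ell+1}).$$
The first term dominates. So the required property holds for $v'$, with $\chi_{v'}=-\operatorname{sign}(\eta)\chi_v$. It persists if the points are later moved by $O(\tau)$.

At $t_1,t_2,t_3$ we always have $\eta>0$. Using the shortcut therefore reverses the sign with which the channel reaches its hub. We may thus prescribe, for each channel, whether its points *enter* or *leave* the hub as the state increases.

Call the partition just described for a state vector $\mathbf a$ *canonical*. We have shown that some optimal partition is canonical. It remains to control the costs of the canonical partitions.

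### 4.3 The hubs

Fix an edge $xu$ of the hub system. By Claim 8(4) and Cramer's rule, the vectors $\Gamma(m_e-s_u)$ of its channels satisfy a linear dependence with coefficients $\lambda_1,\dots,\lambda_\nu$ and $\lambda_{\nu+1}=1$. All $|\lambda_i|$ lie between $\rho^{O(1)}$ and $\rho^{-O(1)}$. Make channel $i$ entering if $\lambda_i>0$, and leaving otherwise.

Let $y_{ij}$ be the $j$-th point on the last edge of channel $i$, and let $w_{ij}$ be its weight. When the state of $x$ changes from $j-1$ to $j$, the weighted sum of $\Gamma(\cdot-s_u)$ over the cluster of $u$ changes by
$$Z_j=\sum_i\operatorname{sign}(\lambda_i)\,w_{ij}\,\Gamma(y_{ij}-s_u).$$
We adjust the construction in four steps.

**(a) Weights.** Each $y_{ij}$ is within $O(\omega)$ of its $m_e$. So for each $j$ the vectors $\Gamma(y_{ij}-s_u)$ satisfy a dependence with coefficients $\lambda_i+O(\omega)$. Take the absolute values of these coefficients, multiply them by $\omega^9$, and round to multiples of $\tau$. These are the weights $w_{ij}$. For $p=2$, round so that their signed sum remains exactly zero. Now $Z_j=O(\tau)$.

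**(b) Cancellation.** We move some of the $y_{ij}$ by $O(\tau)$ to get $Z_j=O(\varepsilon^2)$. For $p=2$, the last entry of $Z_j$ is already zero, and moving one point corrects the other two entries.

For $p\ne2$, treat the two coordinates separately. By Claim 8(4), two of the vectors $y_{ij}-s_u$ have values $z,z'$ in the given coordinate with $|z-z'|\ge\rho^{O(1)}$. Otherwise two rows of the determinant would be too close to proportional. The Jacobian determinant of the two relevant entries of $Z_j$ with respect to $(z,z')$ is a nonzero constant times
$$ww'\,(p-2)\,(zz')^{p-3}(z-z'),$$
where $w,w'$ are the two weights. So Lemma 4 applies.

**(c) The zero state.** Let $F_{\mathbf a}(c)$ be the cost of the canonical cluster of $u$ with centroid $c$. Once (a) and (b) are done for all edges at $u$, move one anchor of $u$ by $O(\omega^9)$ so that $\nabla F_{\mathbf 0}(s_u)=O(\varepsilon^2)$. This is possible by Lemma 4, and it does not affect the estimates of Section 4.2. Let $H=\kappa\,\mathrm{Id}+O(\omega^9)$ be the Hessian of $F_{\mathbf 0}$ at $s_u$.

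**(d) The signal.** Move $y_{\nu+1,j}$ by $O(\varepsilon)$ so that the gradient part of $Z_j$ becomes
$$\varepsilon\,(2H)^{1/2}\big(\varphi_{xu}(j)-\varphi_{xu}(j-1)\big)+O(\varepsilon^2).$$
The Hessian part of $Z_j$ is now $O(\varepsilon)$. The moved points belong to entering channels, so $F_{\mathbf 0}$ is unchanged.

For every $\mathbf a$, the function $F_{\mathbf a}$ now has gradient $-\varepsilon(2H)^{1/2}\sum_x\varphi_{xu}(a_x)+O(\varepsilon^2)$ and Hessian $H+O(\varepsilon)$ at $s_u$. Therefore
$$\min_cF_{\mathbf a}(c)=F_{\mathbf a}(s_u)-\varepsilon^2\Big|\sum_{x\sim u}\varphi_{xu}(a_x)\Big|^2+O(\varepsilon^3).\tag{3}$$

### 4.4 The variables

Let $G_x(a)$ be the sum of two quantities in state $a$:

- the optimal costs of the clusters of $x$, its dummy, and the interior sites of its channels;
- the terms $w\,f(y-s_u)$ for all points $y$ of its channels that belong to a hub $u$.

By (3), the canonical partition for $\mathbf a$ costs
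$$\text{const}+\sum_xG_x(a_x)-\varepsilon^2\sum_u\Big|\sum_{x\sim u}\varphi_{xu}(a_x)\Big|^2+O(\varepsilon^3).\tag{4}$$

We now choose the offsets $t=(t_j)$ on the dummy edge $e$ of $x$. They affect no other $G_{x'}$. Put $T_j(t)=G_x(j)-G_x(j-1)$, and let $g,g'$ be the gradients of $f$ at $m_e-s_x$ and at $m_e-s_{\rm dummy}$. For $t=O(\omega)$, formula (2) gives
$$T_j(t)=\omega\,(t_j-t_j^0)+O(\omega^3),\qquad t_j^0=\frac\omega\kappa\Big((j-\tfrac12)|g|^2-(q-j-\tfrac12)|g'|^2\Big).$$
The channels contribute only to the error term. Indeed, their points have weight $O(\omega^2)$ and satisfy $\Delta_{e'}=O(\omega)$.

Next we estimate the derivatives of $T$. By the envelope theorem, the gradient of an optimal cluster cost with respect to a point $y_i$ is $\omega\nabla f(y_i-c)$. Here $c$ is the centroid, which is within $O(\omega)$ of its site. Only $y_j$ changes its cluster between states $j-1$ and $j$. Hence $DT=\omega(\mathrm{Id}+O(\omega))$.

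By Lemma 4 we can find $t=t^0+O(\omega^2)$ such that
$$T_j(t)=\varepsilon^2\big(\psi_x(j)-\psi_x(j-1)\big)+O(\varepsilon^3)\qquad\text{for all }j.$$
Consecutive $t_j^0$ increase by $\Omega(\omega)$. So the $t_j$ are increasing, as Section 4.2 required.

By (1) and (4), the canonical partition for $\mathbf a$ now costs
$$C_0+\mu^2\varepsilon^2E(\mathbf a)+O(\varepsilon^3).$$
The constant $C_0$ can be computed from the partition for $\mathbf a=\mathbf 0$. By the choice of $\varepsilon$, the error is less than $\mu^2\varepsilon^2/10$. So the threshold $C_0+\mu^2\varepsilon^2/2$ separates the two cases.

All computations involve rational powers, strictly convex minimization in one coordinate at a time, and the iteration of Lemma 4. They can be carried out to any fixed power of $\varepsilon$ in time $(NqL)^{O(1)}$. Round all coordinates to multiples of $\varepsilon^4$, which changes the cost of every partition by $O(\varepsilon^4)$. Scale the coordinates by $\varepsilon^{-4}$ and the weights by $1/\tau$. Let $D$ be a close rational approximation of the scaled threshold. The multiplicities are integers with sum $(Nq)^{O(1)}$. This proves Lemma 7. ∎

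### 4.5 Proof of Theorem 1

Take a 3-CNF formula with $m$ clauses and a power of two $K$. Let $P$ be the set of literal occurrences, and put $b=\lceil3m/K\rceil+3$.

For the first partition, divide the clauses evenly into $K$ groups. List the patterns on a group's occurrences that satisfy its clauses. For the second partition, divide the variables evenly into $K$ groups. List the patterns on a group's occurrences that come from an assignment to its variables. The patterns can agree exactly when the formula is satisfiable.

Lemmas 6 and 7 turn this instance, in time $(2^bK)^{O(1)}$, into an equivalent planar instance with
$$k=O(K^\beta\log K),\qquad\log|I|=O(b+\log K).$$
Suppose that $k$-Clustering is solvable in time $2^{k^{O(1)}}|I|^{O(k^\gamma)}$, where $0<\gamma<1/\beta$. Take $K=\Theta(m^\delta)$, with $\delta>0$ so small that the first factor is $2^{O(\sqrt m)}$ and $K\le\sqrt m$. Then satisfiability is decided in time
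$$2^{O\left(m^{1-\delta(1-\beta\gamma)}\log m\right)},$$
contrary to Almost ETH.

For W[1]-hardness, start from Multicolored Clique with $h$ colors and $q\ge2$ vertices per color. For each pair of colors, use $b=2\lceil\log_2q\rceil$ positions to name the ends of an edge. The first partition groups the positions by pair and lists the edges. The second groups them by color and lists the consistent names of a vertex. Pad both partitions to $K=O(h^2)$ parts. Lemmas 6 and 7 then give a parameterized reduction. ∎

## 5 The case $p\in(0,1)$

Here a centroid is attracted to points that share one of its coordinates, so Voronoi regions can cross. We first find weights that make a centroid indifferent among $q$ positions.

**Claim 9.** *There is a probability vector $w$ on $\{1,\dots,q\}$ such that $U(y)=\sum_aw_a|y-a|^p$ is constant on $\{1,\dots,q\}$.*

*Proof.* Choose $w$ to maximize $\sum_{a,b}w_aw_b|a-b|^p$. By first-order optimality, $U$ takes the same value at all points of the support, and is no larger at the other points of $\{1,\dots,q\}$. But $U$ is strictly concave between consecutive support points, and it increases strictly as we move away from the extreme ones. So a point outside the support would have a larger value. Hence the support is the whole set. ∎

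Let $M$ be a large integer. Linear programming and rounding now give nonnegative integers $M_1,\dots,M_q$, with sum between $M/2$ and $2M$, such that $\sum_aM_a|y-a|^p$ varies by at most $3q^2$ on $\{1,\dots,q\}$.

*Proof of Theorem 2.* Let the vertices of the graph be the pairs $(i,a)$ with color $i\le K$ and $a\le q$. Put $N=Kq$ and $T=100Kq^2$. Choose an integer $B=N^{O(1)}$ with $(B-q)^p>40N$, and let $y_{i,a}=iB+a$. Two vertices *conflict* if they are distinct and non-adjacent. In particular, distinct vertices of one color conflict.

**Light points.** For every ordered conflicting pair $(i,a),(j,b)$, add the point $(y_{j,b},y_{i,a})$. Add copies of $(0,y_{i,a})$ and $(y_{i,a},0)$ until each horizontal line at height $y_{i,a}$ and each vertical line at position $y_{i,a}$ carries exactly $N$ points. Give each of these at most $2N^2$ points weight $T$.

**Anchors.** Since $p<1$, there are integers $R,R'=N^{O(1)}$, both much larger than $KB$, with the following property. For every light point $z$,
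$$\big|(R+z[l])^p-R^p\big|\le\frac1{100N^2}\quad(l=1,2),\qquad\big|\operatorname{dist}_p(z,(R',R'))-R^p-\tfrac12\big|\le\frac1{100N^2}.$$
We add $k=2K+1$ groups of anchors.

- For each color $i$, a *row group* consists of the points $(-R,y_{i,a})$ with weights $M_a$.
- For each color $i$, a *column group* consists of the points $(y_{i,a},-R)$ with weights $M_a$.
- The last group is the single point $(R',R')$ with weight $M$.

Take $M=N^{O(1)}$ sufficiently large.

**Forcing.** A solution with one centroid at an anchor of each group costs at most $5NM$. So in an optimal solution every group has an anchor within $\operatorname{dist}_p$-distance $10N$ of some centroid. Recall that $\operatorname{dist}_p$ is a metric. Groups have diameter at most $q$ and are more than $40N$ apart. Hence each group has its own centroid, which serves all of its anchors.

We may take the centroids to be integral. Suppose that the centroid of a group is not one of its anchor positions. Compared with a suitable anchor position, it raises the cost of the group by at least $(M/2)(q^p-(q-1)^p)\ge Mp/(2q)$. For large $M$, this exceeds the total cost of the light points in any solution with all centroids at anchor positions.

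So an optimal solution selects one row and one column of each color. The cost of the anchors varies by at most $6Kq^2$ over all selections.

**Counting.** Per unit of weight, a light point costs $R^p$ if it lies on a selected line and $R^p+\frac12$ otherwise, up to an error of $1/(100N^2)$. The selected lines cover $2KN-c$ light points, where $c$ is the number of conflicting pairs formed by a selected row and a selected column.

The total cost is therefore $C_0+Tc/2$, for a computable $C_0$, up to an error of at most $T/10$. We have $c=0$ exactly when the rows and the columns select the same vertices and these form a clique. A rational $D$ close to $C_0+T/4$ completes the reduction.

For the last assertion, split the $m$ clauses of a 3-CNF formula into $K=\Theta(m^\delta)$ groups. Let the satisfying assignments of each group be the vertices of one color, and join consistent assignments of different groups. Then $q=2^{O(m/K)}$. For small $\delta$, an algorithm with exponent $k^\gamma$ and $\gamma<1$ would decide the formula in time $2^{O(m^{1-\delta(1-\gamma)})}$. ∎

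## 6 The $L_1$ and $L_\infty$ distances

We use the following special case of the algorithm of Marx and Pilipczuk [MP] for Disjoint Network Coverage. The input is an edge-weighted planar graph $G$ and a set of clients, each with a vertex, a radius and a prize. A client is covered if a selected vertex lies within its radius. Then $k$ vertices maximizing the total prize of the covered clients can be found in time $|V(G)|^{O(\sqrt k)}$ times a polynomial in the input length.

*Proof of Proposition 3.* Let $p=1$. Optimal centroids may be taken to be coordinatewise medians. So they lie on the grid formed by the horizontal and vertical lines through the input points. This grid is a planar graph with at most $n^2$ vertices, and its shortest-path distances equal $\operatorname{dist}_1$.

For an input point $x$, let $0=r_0<\dots<r_t$ be its distances to the grid vertices. For each $i<t$, create a client at $x$ with radius $r_i$ and prize $r_{i+1}-r_i$. These clients collect $r_t$ minus the distance from $x$ to the nearest selected vertex. Maximizing the prize therefore minimizes the clustering cost.

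For $p=\infty$, the map $(y_1,y_2)\mapsto(y_1+y_2,\,y_1-y_2)$ turns $2\operatorname{dist}_\infty$ into $\operatorname{dist}_1$. ∎

## 7 Conclusion and open problems

Under Almost ETH, we have determined for which rational $p>0$, together with $p=\infty$, planar $k$-Clustering has exponent $O(\sqrt k)$. For $p<1$, the exponent obtained by enumerating centroids is essentially optimal.

For $1<p<\infty$ we have not determined the exponent. In particular, our bound $k^{0.622\ldots}$ for $k$-Means does not match the exponent $O(k)$ of [IKI]. Any improvement of the two splitting gadgets in Lemma 6 would carry over to all these distances through Lemma 7.

The instances of Theorem 1 have coordinates with $k^{O(1)}\log n$ bits. For $k$-Means, coordinates with $O(\log n)$ bits allow exponent $O(\sqrt k)$. What is the exact trade-off between the precision and the exponent? It also remains open here whether Theorem 1 extends to sums of unsquared Euclidean distances.
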